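# Exact constants in the neo-classical inequality in every degree and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hara–Hino constant in the neo-classical inequality is optimal only as the degree tends to infinity. For 0 < α ≤ 2 we find the best constant, with all cases of equality, in every degree and in any number of variables. In two variables, for α < 1, the same best constant holds when the exponents 0, α, …, αn are replaced by any α-separated set. We also extend the Hara–Hino binomial identity to a multinomial identity. For α > 2 we determine the best constant in the reverse inequality within a factor 2.18 in every degree. For degrees at least two, this lowers Gerhold's constant $2^{\alpha-1}$ to its true order $\alpha^{1/5}(25/16)^\alpha$.

## 1. Known results and new results

For $x,\xi\in[0,\infty)^d$ write $\|x\|=x_1+\dots+x_d$ and
$$m_\xi(x)=\Gamma(\|\xi\|+1)\prod_{i=1}^d\frac{x_i^{\xi_i}}{\Gamma(\xi_i+1)},\qquad 0^0=1 .$$
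For $\alpha>0$ and an integer $n\ge0$ put
$$S_n(x)=\sum_{j\in\mathbb N_0^d,\ \|j\|=n}m_{\alpha j}(x).$$
This function is symmetric and homogeneous of degree $\alpha n$. Throughout, $p\in[0,1]$, $q=1-p$, and
$$Z_n(p)=S_n(p,q)=\sum_{j=0}^n\binom{\alpha n}{\alpha j}p^{\alpha j}q^{\alpha(n-j)} .$$
We write $w_+=\max(w,0)$ and $\psi=\Gamma'/\Gamma$.

### Known results

Lyons [8] proved $Z_n\le\alpha^{-2}$ for $0<\alpha\le1$ and conjectured $Z_n\le\alpha^{-1}$. Hara and Hino [6] proved the conjecture. The best previously known constants are as follows.

| Range | Lower bound for $Z_n$ | Upper bound for $Z_n$ |
|---|---|---|
| $0<\alpha<1$ | $1$ (Gerhold–Simon [3]) | $1/\alpha$ (Hara–Hino [6]) |
| $1<\alpha\le2$ | $1/\alpha$ (Hara–Hino [6]) | $1$ (Gerhold–Simon [3]) |
| $\alpha>2$ | $2^{1-\alpha}$ (Gerhold [2]) | $1$ (Gerhold–Simon [3]) |

The bounds equal to $1$ are attained at $p=0$ in every degree. The others are known to be optimal as bounds uniform in $n\ge1$. The value $1/\alpha$ is approached as $n\to\infty$, and $2^{1-\alpha}$ is attained when $n=1$.

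In $d$ variables, induction gives
$$S_n(x)\le\alpha^{1-d}\|x\|^{\alpha n}\qquad(0<\alpha<1),\tag{1}$$
and the reverse inequality for $1<\alpha<2$. See Friz–Riedel [1] and Hino–Namba [7, §2.6].

### New results

Define
$$C_{n,d}=d^{-\alpha n}\sum_{\|j\|=n}\frac{\Gamma(\alpha n+1)}{\Gamma(\alpha j_1+1)\cdots\Gamma(\alpha j_d+1)} .$$

**Theorem 1 (exact constants).** Let $n\ge1$ and $d\ge2$.

(a) If $0<\alpha<1$, then
$$S_n(x)\le C_{n,d}\,\|x\|^{\alpha n}\qquad(x\in[0,\infty)^d),\tag{2}$$
with equality if and only if $x_1=\dots=x_d$. Moreover, $Z_n$ is strictly concave, and $S_n$ is strictly Schur-concave: $S_n(x)>S_n(y)$ whenever $y$ majorizes $x$ and is not a permutation of $x$.

(b) If $1<\alpha\le2$, the same statements hold with the inequalities reversed and "convex" in place of "concave".

(c) The range of $\alpha$ cannot be enlarged. If $\alpha>2$, then for all large $n$ the point $p=1/2$ neither minimizes nor maximizes $Z_n$.

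The next statement compares (2) with the earlier bound (1).

**Proposition 2.** Let $0<\alpha<1$ and $d\ge2$. Then
$$d^{1-\alpha}=C_{1,d}<C_{2,d}<\cdots<\alpha^{1-d},\qquad C_{n,d}\le d^{(1-\alpha)n}.$$
For fixed $d$, as $n\to\infty$,
$$1-\alpha^{d-1}C_{n,d}\sim\frac{\alpha d}{\Gamma(1-\alpha)}\Big(\frac{d-1}{\alpha n}\Big)^{\alpha}\Big(1-\frac1d\Big)^{\alpha n}.\tag{3}$$
For fixed $n$, as $d\to\infty$,
$$C_{n,d}\sim\frac{\Gamma(\alpha n+1)}{n!\,\Gamma(\alpha+1)^n}\,d^{(1-\alpha)n}.\tag{4}$$

Thus (2) strictly improves the Hara–Hino theorem in every degree. In fixed degree the true constant is polynomial in $d$, whereas the constant in (1) is exponential. For example, when $\alpha=1/2$ and $n=2$, the constant $2^{d-1}$ becomes $1+2(d-1)/\pi$.

In two variables the exponents need not form an arithmetic progression, and the degree may be any positive real number. Call a set *α-separated* if any two of its points are at distance at least $\alpha$.

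**Theorem 3 (separated exponents).** Let $0<\alpha<1$, $n\ge1$ and $0<T\le\alpha n$. Let $\Lambda\subset[0,T]$ be α-separated. Then for $0<p<1$,
$$\sum_{\xi\in\Lambda}\binom T\xi p^\xi q^{T-\xi}\le Z_n(p)\le C_{n,2}<\frac1\alpha .$$
The first inequality is an equality if and only if $T=\alpha n$ and $\Lambda=\{0,\alpha,\dots,\alpha n\}$.

This is a binomial analogue of Molteni's theorem [9] on the series $\sum_\xi t^\xi/\Gamma(\xi+1)$.

For $\alpha\ge2$ let $K_n(\alpha)=1/\min_pZ_n(p)$. This is the best constant in $(x+y)^{\alpha n}\le K\,S_n(x,y)$ for $x,y\ge0$. Gerhold's theorem says that $K_n(\alpha)\le2^{\alpha-1}=K_1(\alpha)$.

**Theorem 4 (large α).** For $\alpha\ge2$ and $n\ge2$ put
$$Q_n(\alpha)=\Big(1+\tbinom{\alpha n}{\alpha}^{-1/\alpha}\Big)^{\alpha n}.$$
Then
$$\frac{Q_n(\alpha)}{\cosh\sqrt2}\le K_n(\alpha)\le Q_n(\alpha),\qquad\cosh\sqrt2<2.18.\tag{5}$$
Consequently,
$$\sup_{n\ge2}K_n(\alpha)\asymp\alpha^{1/5}(25/16)^\alpha\qquad(\alpha\to\infty).\tag{6}$$

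For $\alpha>2$ we do not obtain the exact value of $K_n(\alpha)$. Gerhold's upper bound remains the better one near $\alpha=2$, while (5) is exponentially better as $\alpha$ grows.

## 2. A fractional multinomial theorem

Let $0<\alpha<2$ and $0\le a<\alpha$. Define a finite signed measure on $(0,\infty)$ by
$$d\mu_a(s)=\frac\alpha\pi\,\frac{s^{\alpha-a-1}\big(s^\alpha\sin\pi a+\sin\pi(\alpha-a)\big)}{s^{2\alpha}-2s^\alpha\cos\pi\alpha+1}\,ds .$$
Define a finite signed measure $\nu_a$ on $(-\infty,1]$ by
$$\int\varphi\,d\nu_a=\varphi(1)-\int\varphi(-s)\,d\mu_a(s).$$
The density of $\mu_0$ is positive for $\alpha<1$ and negative for $\alpha>1$.

**Theorem 5.** Let $0<\alpha<2$, $a\in[0,\alpha)^d$, $n\in\mathbb N_0$ and $T=\|a\|+\alpha n>0$. For $x\in[0,\infty)^d$,
$$\alpha^{d-1}\sum_{\|j\|=n}m_{a+\alpha j}(x)=\int(\sigma_1x_1+\dots+\sigma_dx_d)_+^T\;d\nu_{a_1}(\sigma_1)\cdots d\nu_{a_d}(\sigma_d).\tag{7}$$

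For $d=2$ and $a=0$ this is [6, Theorem 1.3], after a change of variables. The shifted kernel also appears in [6, Theorem 3.1], and the authors remark that a shift could be introduced in their binomial formula. To my knowledge, (7) is new for $d\ge3$.

The proof uses two classical facts about the Mittag-Leffler function
$$e_a(z)=\sum_{j\ge0}\frac{z^j}{\Gamma(a+\alpha j+1)} .$$
Complex powers are principal.

**Lemma 6.** Let $0\le a<\alpha<2$.

(i) For $\operatorname{Re}t\ge0$ we have $\alpha t^ae_a(t^\alpha)=\int e^{t\sigma}d\nu_a(\sigma)$. In particular, $\mu_0((0,\infty))=1-\alpha$.

(ii) As $|z|\to\infty$, $e_a(z)=O(|z|^{-a/\alpha})$ uniformly for $\alpha\pi/2\le|\arg z|\le\pi$.

*Proof.* (i) Let $t>0$. Let $H$ be the Hankel contour that comes from $-\infty$ below the negative axis, goes round the circle $|\sigma|=2$, and returns above the axis. Hankel's formula reads
$$\frac{t^\xi}{\Gamma(\xi+1)}=\frac1{2\pi i}\int_He^{t\sigma}\sigma^{-\xi-1}d\sigma .$$
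Summing over $\xi=a+\alpha j$ gives
$$\alpha t^ae_a(t^\alpha)=\frac1{2\pi i}\int_He^{t\sigma}h(\sigma)\,d\sigma,\qquad h(\sigma)=\frac{\alpha\sigma^{\alpha-a-1}}{\sigma^\alpha-1}.$$
Shrink the circle to radius $\varepsilon\to0$. Since $\alpha<2$, the only pole met is $\sigma=1$, with residue $e^t$. The small circle contributes $O(\varepsilon^{\alpha-a})$. In the limit, the two sides of the cut contribute
$$-\frac1\pi\int_0^\infty e^{-st}\operatorname{Im}h(se^{i\pi})\,ds=-\int e^{-st}d\mu_a(s).$$
This proves (i) for $t>0$. It extends to $\operatorname{Re}t\ge0$ by analyticity and continuity. Taking $a=t=0$ gives the mass of $\mu_0$.

(ii) Fix $\theta$ with $\alpha\pi/2<\theta<\min(\pi,\alpha\pi)$. The standard asymptotics [4, Theorem 4.3] state that, uniformly in each sector,
$$e_a(z)=\begin{cases}\alpha^{-1}z^{-a/\alpha}\exp(z^{1/\alpha})+O(|z|^{-1}),&|\arg z|\le\theta,\\ O(|z|^{-1}),&\theta\le|\arg z|\le\pi.\end{cases}$$
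For $\alpha\pi/2\le|\arg z|\le\theta$ we have $\operatorname{Re}z^{1/\alpha}\le0$. Since $a/\alpha<1$, the claim follows. ∎

*Proof of Theorem 5.* By continuity we may assume that all $x_i>0$. Let $\nu=\nu_{a_1}\otimes\dots\otimes\nu_{a_d}$, and consider the entire function
$$F(z)=\prod_{i=1}^dx_i^{a_i}\,e_{a_i}(x_i^\alpha z).$$
The left side of (7) is $\alpha^{d-1}\Gamma(T+1)$ times the coefficient of $z^n$ in $F$. By Lemma 6(i),
$$\alpha^d\,t^{\|a\|}F(t^\alpha)=\int e^{t\,\sigma\cdot x}\,d\nu(\sigma)\qquad(\operatorname{Re}t\ge0).\tag{8}$$

For real $w$ and $T>0$, Laplace inversion gives
$$\frac{w_+^T}{\Gamma(T+1)}=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{tw}t^{-T-1}dt .$$
Put $w=\sigma\cdot x$ and integrate against $\nu$. Fubini's theorem applies, because $\nu$ is finite and $\sigma\cdot x\le\|x\|$ on its support. Using (8) and substituting $z=t^\alpha$, we get
$$\int\frac{(\sigma\cdot x)_+^T}{\Gamma(T+1)}\,d\nu=\frac{\alpha^d}{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{F(t^\alpha)}{t^{\alpha n+1}}\,dt=\lim_{V\to\infty}\frac{\alpha^{d-1}}{2\pi i}\int_{\gamma_V}\frac{F(z)}{z^{n+1}}\,dz,$$
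where $\gamma_V$ is the path $v\mapsto(1+iv)^\alpha$, $-V\le v\le V$.

Close $\gamma_V$ by the arc of the circle $|z|=\rho=(1+V^2)^{\alpha/2}$ that crosses the negative axis. The closed path winds once round $0$. A point $z$ of the arc either satisfies $|\arg z|\ge\alpha\pi/2$, or equals $t^\alpha$ with $0\le\operatorname{Re}t\le1$. Lemma 6(ii) in the first case, and (8) in the second, give $F(z)=O(\rho^{-\|a\|/\alpha})$. The arc therefore contributes $O(\rho^{-T/\alpha})$, which tends to $0$. Cauchy's formula for the coefficient of $z^n$ now gives (7). ∎

We record the two-variable case. For $0<p<1$ write
$$f(\xi)=\binom T\xi p^\xi q^{T-\xi}\qquad(0\le\xi\le T).$$
If $a,b\in[0,\alpha)$, $N\in\mathbb N_0$ and $T=a+b+\alpha N>0$, then (7) becomes
$$\alpha\sum_{j=0}^Nf(a+\alpha j)=1-\int(q-sp)_+^T\,d\mu_a(s)-\int(p-sq)_+^T\,d\mu_b(s).\tag{9}$$
In particular, for $n\ge1$ and $0\le p\le1$,
$$\alpha Z_n(p)=1-\int\big[(q-sp)_+^{\alpha n}+(p-sq)_+^{\alpha n}\big]\,d\mu_0(s).\tag{10}$$

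## 3. The exact constants

### Proof of Theorem 1(a) and (b)

**Step 1: concavity and convexity of $Z_n$.** Suppose first that $\alpha n\ge1$. For each $s$, the integrand in (10) is convex in $p$, because $w\mapsto w_+^{\alpha n}$ is convex and both arguments are affine in $p$. By the sign of $\mu_0$, the function $Z_n$ is concave for $\alpha<1$ and convex for $1<\alpha<2$.

Suppose next that $\alpha n<1$, so that $\alpha<1$. Each term $p^{\alpha j}q^{\alpha(n-j)}$ is a weighted geometric mean of $p$, $q$ and $1$, and is therefore concave. So $Z_n$ is again concave.

For $\alpha=2$ we have $Z_n(p)=\frac12\big(1+(1-2p)^{2n}\big)$, which is convex.

**Step 2: strictness.** The function $Z_n$ is real-analytic on $(0,1)$ and symmetric about $1/2$. If it were affine on some interval, it would therefore be constant. But as $p\downarrow0$,
$$Z_n(p)-1\sim\binom{\alpha n}{\alpha}p^\alpha\quad(\alpha<1),\qquad Z_n(p)-1\sim-\alpha np\quad(\alpha>1).$$
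So the concavity or convexity is strict.

**Step 3: several variables.** Let $\alpha<1$. Replace $(x_1,x_2)$ by a pair with the same sum and a strictly smaller value of $|x_1-x_2|$. By symmetry and strict concavity, this strictly increases
$$S_k(x_1,x_2)=(x_1+x_2)^{\alpha k}Z_k\Big(\frac{x_1}{x_1+x_2}\Big)$$
for every $k\ge1$, while $S_0=1$ is unchanged. For $d\ge3$, grouping terms according to $k=j_1+j_2$ gives
$$S_n(x)=\sum_{k=0}^n\binom{\alpha n}{\alpha k}S_k(x_1,x_2)\,S_{n-k}(x_3,\dots,x_d).$$
No term decreases, and the term $k=n$ strictly increases. By symmetry the same holds for any pair of coordinates.

If $y$ majorizes $x$, then $x$ is obtained from $y$ by finitely many such replacements and permutations [5, §2.19]. Hence $S_n$ is strictly Schur-concave. Every $x$ majorizes the constant vector with the same sum, and $S_n(1/d,\dots,1/d)=C_{n,d}$. This gives (2) and its equality case.

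For $1<\alpha\le2$ the argument is the same with the inequalities reversed. ∎

### Proof of Theorem 1(c)

Let $\alpha>2$, $T=\alpha n$, and
$$\Omega=\{e^{2\pi ik/\alpha}:k\in\mathbb Z,\ -\alpha/2<k\le\alpha/2\}.$$
The identity [6, Theorem 3.2], with the remainder estimate in [7, §2.2], gives
$$\Big|\alpha Z_n(p)-\sum_{\omega\in\Omega}(q+p\omega)^T\Big|\le p^T+q^T\qquad(0<p\le\tfrac12).$$
Hence $\alpha Z_n(1/2)\to1$ as $n\to\infty$. For fixed $t>0$, taking $p=t/T$ gives
$$\limsup_{n\to\infty}\alpha Z_n(t/T)\le\sum_{\omega\in\Omega}e^{(\omega-1)t}+e^{-t}.$$
Put $\theta=2\pi/\alpha\in(0,\pi)$. As $t\to\infty$, the right side equals
$$1+e^{(\cos\theta-1)t}\big(2\cos(t\sin\theta)+o(1)\big).$$
This is less than $1$ for a large $t$ with $\cos(t\sin\theta)=-1$. For that $t$ and all large $n$, we obtain $Z_n(t/T)<Z_n(1/2)<1=Z_n(0)$. ∎

### Proof of Proposition 2

**Monotonicity.** We show by induction on $d\ge2$ that $S_0(x)<S_1(x)<\cdots$ whenever $x$ has positive entries and $\|x\|=1$. For $d=2$ we have $Z_0=1<p^\alpha+q^\alpha=Z_1(p)$, and (10) gives the remaining inequalities.

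Let $d\ge3$, $q=x_d$ and $p=1-q$. Then $S_n(x)=\sum_{k=0}^nb_{n,k}h_k$, where
$$b_{n,k}=\binom{\alpha n}{\alpha k}p^{\alpha k}q^{\alpha(n-k)},\qquad h_k=S_k(x_1/p,\dots,x_{d-1}/p).$$
By induction, $h_k$ increases with $k$.

Set $b_{n,n+1}=0$. For $k\le n$, the ratio $b_{n,k}/b_{n+1,k}$ is a positive constant times
$$\frac{\Gamma(\alpha(n-k)+\alpha+1)}{\Gamma(\alpha(n-k)+1)} .$$
By log-convexity of $\Gamma$, the ratio therefore decreases on $0\le k\le n+1$. Chebyshev's sum inequality with weights $b_{n+1,k}$ gives
$$Z_{n+1}(p)\,S_n(x)\le Z_n(p)\,S_{n+1}(x).$$
Since $Z_n(p)<Z_{n+1}(p)$, it follows that $S_n(x)<S_{n+1}(x)$.

**Large $n$.** In (7) take $a=0$, $x_i=1/d$ and $T=\alpha n$, and expand the product measure. Terms with at least two factors $\mu_0$ are $O((1-2/d)^T)$. Thus
$$1-\alpha^{d-1}C_{n,d}=d\Big(1-\frac1d\Big)^T\int_0^{d-1}\Big(1-\frac s{d-1}\Big)^Td\mu_0(s)+O\big((1-2/d)^T\big).$$
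On $(0,d-1)$ the density of $\mu_0$ is $\frac{\alpha\sin\pi\alpha}{\pi}s^{\alpha-1}+O(s^{2\alpha-1})$. By the beta integral, the last integral is asymptotic to
$$\frac{\alpha\sin\pi\alpha}{\pi}\,\Gamma(\alpha)\Big(\frac{d-1}T\Big)^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\Big(\frac{d-1}T\Big)^\alpha .$$
This proves (3). Together with monotonicity it gives $C_{n,d}<\alpha^{1-d}$.

**Large $d$.** For $\|j\|=n$,
$$\frac{\partial}{\partial\alpha}\log m_{\alpha j}(1,\dots,1)=\sum_ij_i\big(\psi(\alpha n+1)-\psi(\alpha j_i+1)\big)\ge0 .$$
Comparison with $\alpha=1$ gives $d^{\alpha n}C_{n,d}\le d^n$.

The $\binom dn$ indices $j\in\{0,1\}^d$ each contribute $\Gamma(\alpha n+1)/\Gamma(\alpha+1)^n$ to $d^{\alpha n}C_{n,d}$. The other $O(d^{n-1})$ indices each contribute at most $n!$. This proves (4). ∎

## 4. Proof of Theorem 3

We may assume that $\Lambda=\{\xi_0<\dots<\xi_m\}$ is nonempty. The function $f$ of Section 2 is positive and log-concave on $[0,T]$. Let $c$ be a point where it is largest.

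**Step 1: reduction to a progression.** This step is Molteni's compression lemma [9, Lemma 1]; we include a short proof. Let $I_j$ be the closed interval with endpoints $\xi_j-\alpha j$ and $c-\alpha j$. The first endpoint is nondecreasing in $j$ and the second is decreasing. So no $I_i$ lies strictly to one side of another $I_j$. The intervals thus intersect pairwise, and hence have a common point $t$.

For each $j$, the point $t+\alpha j$ lies between $\xi_j$ and $c$. It therefore belongs to $[0,T]$, and $f(\xi_j)\le f(t+\alpha j)$. Write
$$(t+\alpha\mathbb Z)\cap[0,T]=\{a,a+\alpha,\dots,a+\alpha N\},\qquad b=T-a-\alpha N .$$
Then $a,b\in[0,\alpha)$, $N\ge m$, and
$$\sum_{\xi\in\Lambda}f(\xi)\le\sum_{j=0}^Nf(a+\alpha j).\tag{11}$$
The inequality is strict if $N>m$.

**Step 2: a shift increases the remainder.** Let $0<a<\alpha$ and $\theta=a/\alpha$. Strict concavity of the sine on $[0,\pi]$, followed by the weighted AM–GM inequality, gives
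$$\frac{d\mu_a}{d\mu_0}(s)=\frac{s^{\alpha-a}\sin\pi a+s^{-a}\sin\pi(\alpha-a)}{\sin\pi\alpha}>\theta s^{\alpha(1-\theta)}+(1-\theta)s^{-\alpha\theta}\ge1 .$$
So the right side of (9) does not decrease when $\mu_a$ and $\mu_b$ are replaced by the positive measure $\mu_0$. It also does not decrease when $T$ is then replaced by $\alpha n\ge T$, because $(q-sp)_+$ and $(p-sq)_+$ lie in $[0,1)$. By (10),
$$\sum_{j=0}^Nf(a+\alpha j)\le Z_n(p),\tag{12}$$
with strict inequality unless $a=b=0$ and $T=\alpha n$.

Inequalities (11) and (12) prove the first inequality of the theorem. Equality forces $T=\alpha n$ and $m=N=n$. The only α-separated subset of $[0,\alpha n]$ with $n+1$ points is $\{0,\alpha,\dots,\alpha n\}$, and it does give equality. The other two inequalities follow from Theorem 1 and Proposition 2. ∎

## 5. Proof of Theorem 4

Let $T=\alpha n$ and $\lambda=\binom T\alpha^{-1/\alpha}$, so that $Q_n(\alpha)=(1+\lambda)^T$.

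**Step 1: an integral estimate.** Apply (10) with step $T/m<1$ in place of $\alpha$, and with $m$ in place of $n$. The corresponding measure $\mu_0$ is positive, with mass less than $1$. Letting $m\to\infty$ in the Riemann sums gives
$$1-f(0)-f(T)\le\int_0^Tf(\xi)\,d\xi\le1\qquad(0<p<1).\tag{13}$$

**Step 2: quadrature weights.** For $0\le r\le n$ let $\ell(r)=\log\binom T{\alpha r}$ and
$$w(r)=-\ell''(r)=\alpha^2\big[\psi'(\alpha r+1)+\psi'(\alpha(n-r)+1)\big].$$
Since $\psi'(s)=\sum_{k\ge0}(s+k)^{-2}$, the function $w$ is positive, convex and symmetric about $n/2$. As $n\ge2$, it is nonincreasing on $[0,1]$.

For real $r\in[0,n-1]$ and $u\in[0,1]$ put
$$g_r(u)=\ell(r+u)-(1-u)\ell(r)-u\,\ell(r+1)=\int_0^1\big(\min(u,v)-uv\big)\,w(r+v)\,dv .$$
The kernel is nonnegative, so $g_r(u)$ is nonnegative and convex in $r$. Also $g_r(u)=g_{n-1-r}(1-u)$. Define
$$L(r)=\alpha\int_0^1(1-u)e^{g_r(u)}du,\qquad R(r)=\alpha\int_0^1u\,e^{g_r(u)}du,\qquad A=L(0)+R(0).$$
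Then $L$ is convex and $R(r)=L(n-1-r)$. We claim that
$$1+L(0)\le A,\qquad L(j)+R(j-1)\le A\quad(1\le j\le n-1).\tag{14}$$

The first inequality holds because $R(0)\ge\alpha/2\ge1$.

For the second, consider $g_0(u)-g_0(1-u)$ on $[0,\frac12]$. It vanishes at both endpoints, and its second derivative is $w(1-u)-w(u)\le0$. It is therefore nonnegative, and
$$L(0)-R(0)=\alpha\int_0^{1/2}(1-2u)\big(e^{g_0(u)}-e^{g_0(1-u)}\big)\,du\ge0 .$$
Since $L(n-1)=R(0)\le L(0)$, convexity gives $L(1)\le L(0)$.

The function $L(r)+R(r-1)=L(r)+L(n-r)$ is convex and symmetric on $[1,n-1]$. It is therefore at most $L(1)+R(0)\le A$. This proves (14).

**Step 3: the upper bound.** For $j=0,\dots,n-1$, the weighted AM–GM inequality gives
$$f(\alpha j+\alpha u)=e^{g_j(u)}f(\alpha j)^{1-u}f(\alpha j+\alpha)^u\le e^{g_j(u)}\big[(1-u)f(\alpha j)+uf(\alpha j+\alpha)\big].$$
Integrate over $u$ and sum over $j$. Using (13), (14) and $R(n-1)=L(0)$, we obtain
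$$1\le(1+L(0))\big(f(0)+f(T)\big)+\sum_{j=1}^{n-1}\big(L(j)+R(j-1)\big)f(\alpha j)\le A\,Z_n(p).$$
Hence $K_n(\alpha)\le A$. The upper bound in (13), with $p=\lambda/(1+\lambda)$, gives
$$A=\alpha\int_0^1e^{g_0(u)}du=\int_0^\alpha\binom T\xi\lambda^\xi\,d\xi\le(1+\lambda)^T=Q_n(\alpha).$$

**Step 4: the lower bound.** By log-convexity of $\Gamma$, for $0\le j\le n$,
$$\frac{\Gamma(T+1)}{\Gamma(T-\alpha j+1)}\le\Big(\frac{\Gamma(T+1)}{\Gamma(T-\alpha+1)}\Big)^j .$$
The quotient $\Gamma(\alpha+1)^j/\Gamma(\alpha j+1)$ is nonincreasing in $\alpha$, since its logarithmic derivative is $j\big(\psi(\alpha+1)-\psi(\alpha j+1)\big)\le0$. Therefore
$$\binom T{\alpha j}\lambda^{\alpha j}\le\frac{\Gamma(\alpha+1)^j}{\Gamma(\alpha j+1)}\le\frac{2^j}{(2j)!}.$$
Summing over $j$ gives $Z_n\big(\lambda/(1+\lambda)\big)\le\cosh\sqrt2\,/\,Q_n(\alpha)$. This completes the proof of (5).

**Step 5: the order of growth.** Let $\kappa_n=(n-1)^{n-1}/n^n$. Stirling's formula gives, uniformly in $n\ge2$,
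$$\binom{\alpha n}\alpha=\sqrt{\frac n{2\pi\alpha(n-1)}}\;\kappa_n^{-\alpha}\,e^{O(1/\alpha)} .$$
Hence $\lambda=\kappa_n\big(1+O(\alpha^{-1}\log\alpha)\big)$ uniformly in $n\ge2$.

For $n\ge3$ we have $n\kappa_n=(1-1/n)^{n-1}\le4/9$, so
$$\log Q_n(\alpha)\le\alpha n\lambda\le\tfrac49\alpha+O(\log\alpha).$$
For $n=2$ we have $\lambda=\frac14\exp\big(\frac{\log(\pi\alpha)}{2\alpha}+O(\alpha^{-2})\big)$, so
$$\log Q_2(\alpha)=\alpha\log\tfrac{25}{16}+\tfrac15\log(\pi\alpha)+o(1).$$
Since $\frac49<0.445<\log\frac{25}{16}$, the case $n=2$ dominates for large $\alpha$. Now (6) follows from (5). ∎
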